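\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\G}{\mathbf g}
\renewcommand{\S}{\mathcal S}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title{A short solution of the local equivalence problem for spacetimes
with two orthogonally transitive commuting Killing fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Marvan and Stol\'{\i}n showed that a generic metric with two orthogonally
transitive commuting Killing fields can be recovered from the relations among
eight differential invariants, and in vacuum from those among four. We give
short, self-contained proofs by working in a normalized null frame. The vacuum
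result comes down to two identities derived by hand. We also correct the
original statements in three places, and show that each correction is needed.

\medskip\noindent
{\bf Keywords:} metric equivalence problem, differential invariants.\\
{\bf MSC:} 83C20, 35Q75.
\end{abstract}

\section{Introduction}

Two metrics written in different coordinates may describe the same geometry,
and the local equivalence problem asks how to tell. The general method of
Cartan and Karlhede~\cite{Ka} uses the curvature and its covariant derivatives.
When there are Killing fields, invariants of lower order become available.

For two orthogonally transitive commuting Killing fields,
Cosgrove~\cite{Co} attached a metric $\gamma$ of constant curvature to the Gram
matrix of the fields and used it to reformulate the vacuum equations. Building
on this, Marvan and Stol\'{\i}n~\cite{MS} introduced four first-order invariants
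$C_\rho,C_\chi,Q_\chi,Q_\gamma$ and a frame $X,Y$. Their main result
\cite[Prop.~4]{MS} says that if two of the invariants, $p$ and $q$, are
independent, then the metric can be recovered from the other two and from
$Xp,Yp,Xq,Yq$, given as functions of $p,q$. For generic vacuum metrics the last
four are not needed \cite[Prop.~7]{MS}. Catalano Ferraioli and
Marvan~\cite{CM} later treated the orthogonally intransitive case. They refer
to~\cite{MS} for the transitive one, and we know of no other proof.

The proof in~\cite{MS} passes through Weyl--Lewis--Papapetrou variables, the
uniqueness of space forms and the Killing algebra of $\gamma$. In vacuum it
eliminates ten second derivatives from fourteen equations. That computation is
not displayed, and it ends in relations involving four auxiliary expressions.

We use the two null vectors $Z_\pm$ along which the logarithm of the Gram
determinant has derivative~$1$. The four invariants then amount to $C_\rho$ and
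the three components of $\gamma$, and the vacuum relations decouple into the
two identities~\eqref{vac}. The Gram matrix is recovered from a linear
differential system. No special coordinates, no theorem on space forms and no
result of~\cite{MS} enter the proofs of our propositions.

Read literally, the statements of~\cite{MS} fail in three ways, so we prove them
with the following corrections.
\begin{enumerate}
\item The invariants determine the Gram matrix only up to an overall sign
(Remark~\ref{sign}).
\item If $Q_\gamma$ vanishes identically and the metric is not vacuum, a ninth
invariant is needed (Example~\ref{ex1}). We supply it.
\item In vacuum, if the metric orthogonal to the orbits is indefinite,
``generic'' must include a condition not listed in~\cite{MS}
(Example~\ref{ex2}). We state it. In the definite case, which covers stationary
axisymmetric spacetimes, we prove that it holds automatically. The assumption
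$C_\gamma^2\ne4Q_\gamma$ of~\cite{MS} is not used in either case.
\end{enumerate}

The invariants, the frame $X,Y$ and the plan of using $p,q$ as coordinates come
from~\cite{MS}. Recovering the Gram matrix from $\gamma$ is Cosgrove's idea, and
we carry it out by the classical uniqueness arguments for surfaces and curves.
The matrix form of the field equations is standard~\cite{BZ}, and the second
identity in~\eqref{vac} is a form of the familiar conservation law for harmonic
and wave maps.

Section~2 fixes the setting. Section~3 proves the two main results,
Propositions~\ref{main} and~\ref{vacuum}. Section~4 contains the
counterexamples, on which the proofs do not depend.

\section{The metric and the pseudogroup}

\subsection{The metric}

Everything is smooth and local. In coordinates adapted to the Killing fields
$\partial/\partial u^1,\partial/\partial u^2$, the metrics in question are
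\begin{equation}\label{metric}
\G=g_{ij}(t)\,dt^i\,dt^j+h_{kl}(t)\,du^k\,du^l ,\qquad i,j,k,l=1,2 .
\end{equation}
We write $\G=g+h$. Here $g$ is a metric on an oriented surface $\S$ with
coordinates $t^1,t^2$, and $h$ is a nondegenerate symmetric matrix depending on
the point of $\S$. All signatures are allowed, and we put
\[
\varepsilon=\sgn\det g,\qquad \delta=\sgn\det h .
\]
The operators $\nabla$, $\Div$, $\Delta$ and the Gauss curvature $K$ belong
to~$g$.

\subsection{The pseudogroup}

If $\phi$ is a local diffeomorphism and $M\in\mathrm{GL}_2(\mathbb R)$ is
constant, then $(t,u)\mapsto(\phi(t),Mu)$ pulls $g+h$ back to
$\phi^*g+M^T(h\circ\phi)M$. Conversely, an isometry that carries orbits to
orbits also preserves the orthogonal foliation, so it has the form
$(\phi(t),\psi(u))$. Freezing $u$ gives the same relation between the two
metrics, with $M$ the Jacobian matrix of $\psi$.

It is assumed in~\cite{MS} that the given Killing fields span the only
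two-dimensional commutative Killing algebra. Then every isometry carries orbits
to orbits. We construct isometries and so do not need this assumption.

\section{The equivalence problem}

\subsection{First-order invariants}

Following~\cite{MS}, put
\[
x=\det h,\qquad \sigma=\frac{dx}{x},\qquad \rho=\sigma^2,\qquad
\chi=\frac{\det(dh)}{x},\qquad \gamma=\chi-\tfrac14\rho ,
\]
where products of differentials are symmetric. For a quadratic form $\alpha$ on
$\S$ let $C_\alpha=g^{ij}\alpha_{ij}$ and $Q_\alpha=\det\alpha/\det g$. The
\emph{basic invariants} are $C_\rho,C_\chi,Q_\chi,Q_\gamma$. We abbreviate
$C=C_\rho$ and assume throughout, as in~\cite{MS}, that $C\ne0$.

Let $n=h/\sqrt{|x|}$, so that $\det n=\delta$. Then
\begin{equation}\label{AB}
A:=h^{-1}dh=\tfrac12\sigma I+B,\qquad B:=n^{-1}dn,\qquad \tr B=0 .
\end{equation}
Taking determinants gives $\chi=\frac14\rho+\det B$, that is,
\begin{equation}\label{gamma}
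\gamma=\det B=\delta\det(dn).
\end{equation}
Replacing $h$ by $\pm M^ThM$ conjugates $A$, and so leaves $\sigma,\chi,\gamma$
unchanged.

\subsection{Invariant frame}

Define $X,Y$ by $\sigma=g(\,\cdot\,,X)=\mathrm{vol}_g(\,\cdot\,,Y)$. Then
$g(X,X)=\mathrm{vol}_g(X,Y)=C$ and $g(X,Y)=\sigma(Y)=0$, whence
$g(Y,Y)=\varepsilon C$. Choose $\iota\in\{1,\sqrt{-1}\}$ with
$\iota^2=-\varepsilon$, and set $Z_\pm=(X\pm\iota Y)/C$. Then
\begin{equation}\label{frame}
g(Z_\pm,Z_\pm)=0,\qquad g(Z_+,Z_-)=2/C,\qquad \sigma(Z_\pm)=1 .
\end{equation}
Write
\begin{equation}\label{ac}
a_\pm=\gamma(Z_\pm,Z_\pm),\qquad c=\gamma(Z_+,Z_-).
\end{equation}
If $g$ is definite, then $Z_-=\overline{Z_+}$ and $a_-=\overline{a_+}$.

By the \emph{signs} of a metric we mean $\varepsilon$, $\delta$ and
$\sgn\chi(X,Y)$. They are also part of the data in~\cite{MS}, where the first
two are taken as known and $\chi(X,Y)$ is written as a nonnegative square root.
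The latter is a choice of orientation, since reversing the orientation changes
$Y$ to $-Y$.

\begin{proposition}\label{alg}
The basic invariants and the signs determine $C,c,a_+,a_-$.
\end{proposition}

\begin{proof}
By \eqref{frame}, a form $\alpha$ with components $\alpha_{\pm\pm},\alpha_{+-}$
in the frame $Z_\pm$ has $C_\alpha=C\alpha_{+-}$ and
$Q_\alpha=\frac14C^2(\alpha_{+-}^2-\alpha_{++}\alpha_{--})$. Each component of
$\chi$ exceeds that of $\gamma$ by $\frac14$. Hence
\begin{equation}\label{inv}
\begin{gathered}
C_\chi=C(c+\tfrac14),\qquad Q_\gamma=\tfrac14C^2(c^2-a_+a_-),\\
Q_\chi-Q_\gamma=\tfrac1{16}C^2(2c-a_+-a_-).
\end{gathered}
\end{equation}
These give $c$, $a_+a_-$ and $a_++a_-$, and so the unordered pair $\{a_+,a_-\}$.
The order is fixed by $a_+-a_-=4\iota\,\chi(X,Y)/C^2$.
\end{proof}

\subsection{The Cosgrove form}

Let $V$ be the space of real symmetric $2\times2$ matrices, with the scalar
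product $\langle k,k\rangle=\det k$ of signature $(+,-,-)$. By \eqref{gamma},
\[
\langle n,n\rangle=\delta,\qquad \langle n,dn\rangle=0,\qquad
\langle dn,dn\rangle=\delta\gamma .
\]

Suppose that $\gamma$ has constant rank one. Since $dn$ takes values in the
nondegenerate plane $n^\perp$, it has rank one as well. Thus $n=n(z)$ for a
function $z$ with $\gamma=\eta\,dz^2$, $\eta=\pm1$, and $\gamma$ determines $dz$
up to sign. Complete $n$ and $\dot n=dn/dz$ to an orthonormal basis by a vector
$N$. The three squares are $\delta,\delta\eta,\eta$, because their product is
$1$. Differentiating the scalar products gives the Frenet equations
\begin{equation}\label{frenet}
\ddot n=-\eta\,n+\kappa N,\qquad \dot N=-\delta\kappa\,\dot n .
\end{equation}
They define the geodesic curvature $\kappa$, a second-order invariant whose sign
depends on the choice of $N$.

\begin{proposition}\label{rigid}
Let $h,h'$ have the same $\delta$, $\sigma$ and $\gamma$. Suppose that $\gamma$
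is nondegenerate, or that it has rank one and $\kappa'=\kappa$ for some choice
of normals. Then locally $h'=\pm M^ThM$ for a constant
$M\in\mathrm{GL}_2(\mathbb R)$.
\end{proposition}

\begin{proof}
If $\gamma$ is nondegenerate, then $n,n_{,1},n_{,2}$ is a basis of $V$.
Differentiating its scalar products gives
\[
\langle n_{,ij},n\rangle=-\delta\gamma_{ij},\qquad
2\langle n_{,ij},n_{,k}\rangle
=\delta(\gamma_{ik,j}+\gamma_{jk,i}-\gamma_{ij,k}).
\]
So the derivatives of the basis vectors are combinations of the basis vectors,
with coefficients determined by $\gamma$. In rank one, \eqref{frenet} is such a
system for the basis $n,\dot n,N$. In both cases the bases of $n$ and $n'$ have
the same scalar products and solve the same linear system. Let $L\in O(V)$ take
the first basis to the second at one point. Uniqueness for linear ordinary
differential equations, applied along curves from that point, gives $n'=Ln$.

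Every $L\in O(V)$ has the form $k\mapsto\pm M^TkM$. Indeed, $L(I)$ has
determinant $1$, so it equals $\pm M^TM$ with $|\det M|=1$, and we may therefore
assume $L(I)=I$. Then $L$ rotates or reflects the plane $I^\perp$ of traceless
matrices. Conjugation by a rotation through $\theta$ turns this plane through
$2\theta$, and conjugation by $\diag(1,-1)$ reflects it. So $L$ is conjugation
by an orthogonal matrix.

Finally, $\sigma'=\sigma$ makes $x'/x$ constant, and this constant is absorbed
by rescaling $M$.
\end{proof}

\subsection{A solution to the equivalence problem}

Let $p,q$ be two of the basic invariants, and suppose that they are coordinates
on $\S$ for each of two metrics $\G,\G'$ of the form~\eqref{metric}. We say that
a quantity \emph{agrees} for the two metrics if it is the same function of
$p,q$ on a common domain.

\begin{proposition}\label{main}
Suppose that the signs, the other two basic invariants and $Xp,Yp,Xq,Yq$ agree.
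Suppose also that either
\begin{itemize}
\item[\rm(a)] $Q_\gamma\ne0$, or
\item[\rm(b)] $\gamma$ has rank one and $\kappa$ agrees.
\end{itemize}
Then, locally in the coordinates $p,q$, we have $g'=g$ and $h'=\pm M^ThM$ with
$M$ constant. Thus $\G'$ is locally isometric to $g+h$ or to $g-h$.
\end{proposition}

\begin{proof}
The fields $X=Xp\,\partial_p+Xq\,\partial_q$ and
$Y=Yp\,\partial_p+Yq\,\partial_q$ agree, and hence so do $Z_\pm$. By
Proposition~\ref{alg} so do $C,c,a_\pm$. Now \eqref{frame} and \eqref{ac} show
that $g,\sigma,\gamma$ agree, and Proposition~\ref{rigid} applies.
\end{proof}

\begin{remark}\label{sign}
If $h$ is definite, the sign $\pm$ is fixed by the signature of the metric. If
$h$ is indefinite, $g+h$ and $g-h$ have the same signature and the same
invariants. In case (a) no orbit-preserving isometry relates them. Such an
isometry would fix $p,q$, so $M^ThM=-h$ identically. The values of $h$ span
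$V$, so this would give $M^TM=-I$. The sign is nevertheless easy to find in
case (a). The map $L$ is read off from the first derivatives at one point, and
the sign is $+$ exactly when $L(I)$ is positive definite.
\end{remark}

\subsection{Vacuum case}

We now impose the Einstein equations $\mathbf{Ric}=\Lambda\G$.

\begin{proposition}\label{ident}
In vacuum,
\begin{equation}\label{vac}
Z_\pm C=C\bigl(a_\pm-\tfrac34\bigr)-4\Lambda,\qquad
Z_\pm a_\mp=\Bigl(\frac12+\frac{8\Lambda}{C}\Bigr)a_\mp-\frac c2 .
\end{equation}
If moreover $\gamma$ has rank one, then $C_\gamma\kappa=0$.
\end{proposition}

\begin{proof}
Let $i,j$ refer to $t$ and $k,l$ to $u$. Besides those of $g$, the nonzero
Christoffel symbols of \eqref{metric} are $\Gamma^k_{il}=\frac12(A_i)^k_l$ and
$\Gamma^i_{kl}=-\frac12g^{ij}h_{kl,j}$. So the Ricci tensor is block diagonal,
and with $\nu=\nabla\sigma$ the field equations are
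\begin{equation}\label{einstein}
Kg-\tfrac12\nu-\tfrac14\tr A^2=\Lambda g,\qquad
\Div A+\tfrac12A(X)=-2\Lambda I .
\end{equation}
By \eqref{AB}, \eqref{gamma} and the Cayley--Hamilton theorem, $B^2=-\gamma I$.
Hence $\tr A^2=\frac12\rho-2\gamma$ and $\Div B=n^{-1}\Delta n+C_\gamma I$.
Evaluate the first equation on $(Z_\pm,Z_\pm)$, and split the second into its
trace and its traceless part. With $m=\frac12+4\Lambda/C$, we get
\begin{gather}
\nu(Z_\pm,Z_\pm)=a_\pm-\tfrac14,\qquad \nu(Z_+,Z_-)=-m,\label{nu}\\
\Delta n+\tfrac12Xn+C_\gamma n=0 .\label{wave}
\end{gather}

Since $dC=2\nu(X,\,\cdot\,)$ and $2X=C(Z_++Z_-)$, equations \eqref{nu} give
$Z_\pm C=C(a_\pm-\frac14-m)$. This is the first identity.

The vector $\nabla_{Z_+}Z_-$ is orthogonal to the null vector $Z_-$, so it is a
multiple of $Z_-$. Differentiating $\sigma(Z_-)=1$ shows that the factor is
$-\nu(Z_+,Z_-)=m$. Thus $\Delta n=C(Z_+Z_-n-mZ_-n)$, and \eqref{wave} divided by
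$C$ reads
\[
Z_+Z_-n-mZ_-n+\tfrac14(Z_+n+Z_-n)+c\,n=0 .
\]
Its scalar product with $\delta Z_-n$ is
$\frac12Z_+a_--ma_-+\frac14(c+a_-)=0$. This and the same equation with $+$ and
$-$ interchanged form the second identity.

In rank one, $C_\gamma=\eta\,g(dz,dz)$, and by \eqref{frenet} the $N$-component
of \eqref{wave} is $g(dz,dz)\,\kappa=0$.
\end{proof}

\begin{proposition}\label{vacuum}
Let $\G,\G'$ be vacuum metrics with the same $\Lambda$. Take $p=C_\rho$ and let
$q$ be another basic invariant, with $p,q$ coordinates on $\S$. Suppose that the
signs and the other two basic invariants agree, and that $\gamma$ has constant
rank. If $g$ is indefinite, suppose also that
\begin{equation}\label{generic}
\text{neither $a_+$ nor $a_-$ is a function of $C$ alone on any open set.}
\end{equation}
Then the conclusion of Proposition~\ref{main} holds.
\end{proposition}

\begin{proof}
If $a_+$ and $a_-$ were both functions of $C$ on an open set, then by
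\eqref{vac} so would be $Z_+C$, then $Z_+a_-=(da_-/dC)\,Z_+C$, and then $c$. By
\eqref{inv} so would be $q$, which is impossible. Hence $\gamma\ne0$. It also
follows that \eqref{generic} holds when $g$ is definite, since then
$a_-=\overline{a_+}$.

By Proposition~\ref{alg}, the functions $C,c,a_\pm$ agree. By \eqref{vac}, the
fields $Z_\pm$ and $Z'_\pm$ then act in the same way on $C$ and on $a_\mp$. So
they coincide wherever $dC\wedge da_\mp\ne0$. This set is dense by
\eqref{generic}, so they coincide everywhere. Hence $Xp,Yp,Xq,Yq$ agree.

If $\gamma$ has rank one, then $C_\gamma^2=C^2c^2=C^2a_+a_-$ is nonzero on a
dense set by \eqref{generic}, so $\kappa=\kappa'=0$ by
Proposition~\ref{ident}. Proposition~\ref{main} now applies in either rank.
\end{proof}

\subsection{Genericity}

Where $p,q$ are coordinates, $\gamma$ cannot vanish on an open set, by
\eqref{inv}. So it has constant rank one or two near each point of an open dense
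set. These correspond to the two cases distinguished in~\cite{MS}. Points where
the rank changes are not treated there, nor here in the smooth category. For
analytic metrics on a connected $\S$, the relation $h'=\pm M^ThM$ extends to
such points by analytic continuation.

The vacuum proof in~\cite{MS} solves two linear equations for $Xq,Yq$, and so
needs a nonzero determinant. Condition \eqref{generic} plays that role here, and
it can be checked directly on the relations among the basic invariants. It is
generic. In
\[
(dC\wedge da_+)(Z_+,Z_-)=Z_+C\cdot Z_-a_+-Z_-C\cdot Z_+a_+ ,
\]
every factor except $Z_+a_+$ is of first order by \eqref{vac}. That factor
involves the $(Z_+,Z_+)$ component of the Hessian of $n$, which does not occur
in \eqref{einstein}. The same holds for $a_-$.

\section{Examples}

In both examples $\Lambda=0$, $g=f\,(dy^2-dt^2)$ with $t>0$, and $h$ is positive
definite with $x=t^2$. The metrics are Lorentzian, with $C=-4/(t^2f)$ and
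$Z_\pm=\frac t2(\partial_t\pm\partial_y)$.

\begin{example}\label{ex1}
Let $f=e^{y+t^2/4}$ and $z=y+\ln t$, and consider
\[
h=t\begin{pmatrix}e^z&0\\0&e^{-z}\end{pmatrix},\qquad
h'=t\begin{pmatrix}1&z\\z&1+z^2\end{pmatrix}.
\]
Both have $\gamma=-dz^2$. Since $g,\sigma,\gamma$ coincide, the signs and all
eight invariants agree, and $C$ and $C_\chi=-1/f$ are independent. We have
$a_\pm=-\frac14(1\pm t)^2$, $c=\frac14(t^2-1)$, $K=1/(4f)$ and
$\Delta z+\frac12Xz=0$, from which one checks that $g+h$ satisfies
\eqref{einstein}. But $h'$ has $\kappa\ne0$, so $g+h'$ is not Ricci-flat, by
Proposition~\ref{ident}. The two metrics are not isometric. Hence $\kappa$
cannot be omitted from Proposition~\ref{main}(b).
\end{example}

\begin{example}\label{ex2}
The vacuum waves of Wainwright and Marshman~\cite{WM} contain an arbitrary
function $w$ of $v=t-y$. With a dot now denoting $d/dv$, they are
\[
h=t^{1/2}(du^1+w\,du^2)^2+t^{3/2}(du^2)^2,\qquad
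f=t^{-3/8}e^{F(v)},\qquad \dot F=\dot w^2 .
\]
Here $\gamma=-dt^2/(4t^2)-dw^2/t$. Putting $b=t\dot w^2$, we find
$a_+=c=-\frac1{16}$ and $a_-=-\frac1{16}-b$, so \eqref{generic} fails. By
\eqref{inv},
\[
Q_\gamma=-\tfrac1{64}C^2b,\qquad C_\chi=\tfrac3{16}C,\qquad Q_\chi=-3Q_\gamma .
\]
The last two relations do not depend on $w$.

Take $w=v$ for one metric, and $w=e^v$ with $v<0$ for the other. In both cases
$C$ and $Q_\gamma$ are coordinates, and for the first metric they take all
negative values. The signs agree, $Q_\gamma\ne0$, and
$C_\gamma^2-4Q_\gamma=C^2a_+a_-\ne0$. Yet the invariant $Z_-\ln b$ equals
$\frac12$ for the first metric and $\frac12+2t$ for the second. So no
orbit-preserving isometry relates them, and \eqref{generic} cannot be omitted
from Proposition~\ref{vacuum}.
\end{example}

\begin{remark}
These four metrics have no further Killing fields. They therefore lie in the
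class studied in~\cite{MS}, and all their isometries preserve orbits. To see
this, note that the curvature operator preserves the span of
$\partial_t\wedge\partial_y$ and $\partial_{u^1}\wedge\partial_{u^2}$, because
$u\mapsto-u$ is an isometry. Its diagonal entries there are the sectional
curvatures $K$ and $-\frac14C_\chi$. The off-diagonal entries come from
$\frac14[B_1,B_2]$ and have product $\frac14Q_\gamma$. In the examples
$K=-\frac14C_\chi$, so the eigenvalues are
$-\frac14C_\chi\pm\frac12\sqrt{Q_\gamma}$. Every Killing field thus annihilates
$C_\chi$, $Q_\gamma$ and $g(dC_\chi,dC_\chi)$. Two of these are independent in
each example, so the field is tangent to the orbits. By \cite[Prop.~6]{MS}, such
a field is a constant combination of $\partial_{u^1},\partial_{u^2}$ unless $h$
is a scalar multiple of a constant matrix, which it is not.
\end{remark}

\section{Conclusions}

In the frame $Z_\pm$, the eight invariants of Marvan and Stol\'{\i}n give
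$g,\sigma,\gamma$ at once, and a linear system then gives $h$ up to congruence
and sign. In vacuum, \eqref{vac} recovers the frame itself from the four
first-order invariants. We have not classified the vacuum metrics with
indefinite $g$ that violate \eqref{generic}. It would be interesting to know
whether the Wainwright--Marshman waves are the only Lorentzian ones among them
that the first-order invariants fail to distinguish.

\end{document}
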